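# The entropy profile of a free Wasserstein geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the microstates free entropy of full types along Wasserstein geodesics. It is an explicit logarithmic potential of a probability measure on $[-1,1]$, and the measures that occur are dense. This gives geodesic concavity in sharp dimensional form. We also prove strong concavity on operator-norm balls, and construct classical matrix geodesics that have the correct limiting length and the correct limiting entropy at all times. A main ingredient is that Gaussian averages over matrix algebras are uniformly first-order definable. As an application we solve the unregularized variational problem for free moment types.

## 1. Introduction

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, let $(\mathcal Q,\tau)=\prod_{n\to\mathcal U}(M_n,\mathrm{tr}_n)$, and put $d=2m$. For tuples in $M_n$ or $\mathcal Q$ write
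$$\langle x,y\rangle=\sum_j\operatorname{Re}\tau(x_j^*y_j),\qquad \|x\|^2=\langle x,x\rangle,\qquad x^\circ=(x_j-\tau(x_j)1)_j .$$
Let $\|x\|_\infty$ be the largest operator norm of an entry, and let $D_R=\{\|x\|_\infty\le R\}$. The *self-adjoint coordinates* of an $m$-tuple are the $d$ real and imaginary parts of its entries.

*Formulas* are built from real parts of traces of $*$-polynomials, using continuous functions and suprema and infima over the balls $D_R$. The *type* $\mathrm{tp}(x)$ records the values of all formulas at $x$. The full-type free entropy $\chi=\chi^{\mathcal U}_{\rm full}$ of $x\in\mathcal Q^m$ is
$$\chi(x)=\inf_{\mathcal O\ni\mathrm{tp}(x)}\lim_{n\to\mathcal U}\Big[n^{-2}\log\operatorname{vol}\{X\in M_n^m\cap D_R:\mathrm{tp}(X)\in\mathcal O\}+d\log n\Big].$$
Here $\mathcal O$ ranges over weak-$*$ neighborhoods, and $R>\|x\|_\infty$ is arbitrary.

A pair $(x_0,x_1)$ is *optimal* if it minimizes $\|x_0-x_1\|$ among pairs with the same two types. For such a pair put
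$$x_t=(1-t)x_0+tx_1,\qquad f(t)=\chi(x_t).$$

### Previous results

Jekel [J25, Theorem 1.1(3), Lemma 4.10] proved
$$f(t)\ge\max\{f(0)+2m\log(1-t),\ f(1)+2m\log t\},\tag{1}$$
and left the concavity of $f$ open. The other parts of that theorem concern entropy dimension and 1-bounded entropy. Applied to subsegments, they already show that those quantities are constant on $(0,1)$.

In [J26, Theorems A and B], Jekel proved geodesic concavity and the evolution variational inequality for a *chronological* entropy, defined using additional test functions that involve Brownian motion. That paper also constructs optimally coupled matrix models with the correct entropy at one endpoint. It identifies the obstacle for ordinary types [J26, §1.2]: it was not known whether the type of $x$ determines the type of its Gaussian perturbation.

For noncommutative laws, entropy and Wasserstein distance cannot in general be realized by the same matrix models [J25, §4.4]. The classical concavity theorem is due to McCann [Mc].

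### New results

In Theorems A–C, the pair $(x_0,x_1)$ is optimal and $f$ is not identically $-\infty$.

**Theorem A (exact formula).** *The value $f(\frac12)$ is finite, and there is a unique probability measure $\rho$ on $[-1,1]$ such that*
$$f(t)=f(\tfrac12)+2m\int\log\big(1+(2t-1)\lambda\big)\,d\rho(\lambda),\qquad 0\le t\le1.\tag{2}$$
*In particular, $f$ is real analytic on $(0,1)$, and $e^{f/2m}$ is concave on $[0,1]$. Hence*
$$e^{\chi(x_t)/2m}\ge(1-t)\,e^{\chi(x_0)/2m}+t\,e^{\chi(x_1)/2m}.\tag{3}$$
*For each $m$, the measures $\rho$ that occur are weakly dense in the probability measures on $[-1,1]$.*

Inequality (1) is (3) with the sum replaced by a maximum. Concavity of $e^{f/2m}$ is also stronger than concavity of $f$.

**Theorem B (strong concavity and rigidity).** *For $0<t<1$ and $c\in\mathbb R$,*
$$-f''(t)-2cf'(t)+2mc^2\ \ge\ \frac{\|(x_1-x_0-cx_t)^\circ\|^2}{2m\|x_t\|_\infty^2}.\tag{4}$$
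*Consequently, if $x_0,x_1\in D_R$ and $0<t<1$, then*
$$f(t)\ge(1-t)f(0)+tf(1)+\frac{t(1-t)}{4mR^2}\,\|x_1^\circ-x_0^\circ\|^2.\tag{5}$$
*Moreover, $e^{f/2m}$ is strictly concave unless $x_0^\circ$ and $x_1^\circ$ are nonnegative multiples of a common tuple.*

A *model* of $x$ is a sequence $X=(X^{(n)})$ of random matrix tuples, uniformly bounded in operator norm, whose types converge in probability along $\mathcal U$ to $\mathrm{tp}(x)$. Put $h_n=n^{-2}h+d\log n$, where $h$ is differential entropy. Let $W_2$ be the classical Wasserstein distance between the distributions of two random tuples.

**Theorem C (simultaneous matrix models).** *There is a unitarily invariant model $(X_0,X_1)$ of $(x_0,x_1)$ that is a classical optimal coupling for every $n$ and satisfies*
$$\lim_{\mathcal U}W_2(X_0,X_1)=\|x_0-x_1\|,\qquad \lim_{\mathcal U}h_n\big((1-t)X_0+tX_1\big)=f(t)\quad\text{for all }t\in[0,1].$$

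Call a sequence $\phi=(\phi_n)$ of continuous functions $M_n^k\to\mathbb R$ *definable* if, for all $R,\varepsilon>0$, a single formula is within $\varepsilon$ of $\phi_n$ on $D_R$ for all large $n$. Throughout, $Z$ is a centered Gaussian matrix tuple with covariance $n^{-2}I$ for $\langle\cdot,\cdot\rangle$, independent of everything else.

**Theorem D (Gaussian averages are definable).** *Let $\phi(X,Y)$ be definable, and suppose that for each $R$ we have $|\phi_n(X,Y)|\le C_R(1+\|Y\|^2)$ for $X\in D_R$. Then $X\mapsto\mathbb E\,\phi(X,Z)$ is definable. For every model $X$ of $x$, the type of $(X,Z)$ converges in probability along $\mathcal U$ to a type that depends only on $\mathrm{tp}(x)$.*

Thus the matrix heat flow is well defined on ordinary types, which answers the matrix form of the question in [J26].

Finally, fix $y\in\mathcal Q^m$ and put
$$C(x)=\max\{\langle x,y'\rangle:\mathrm{tp}(y')=\mathrm{tp}(y)\},\qquad \mathcal J=\chi-C.$$
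Maximizing $\mathcal J$ is the free version of Santambrogio's approach [S] to the moment measures of Cordero-Erausquin and Klartag [CK]. Bahr and Boschert [BB] treated free moment measures in one variable, and in several variables near the semicircular law. In [J25], a maximizer is obtained after subtracting a quadratic regularization. The unregularized problem is left open there, even on $D_R$.

**Theorem E (moment types).** *The functional $\mathcal J$ attains its maximum on every $D_R$. It attains a maximum on $\mathcal Q^m$ if and only if the self-adjoint coordinates of $y$ have trace zero and are linearly independent. In each of these problems, $\mathrm{tp}(x^\circ)$ is the same for all maximizers $x$.*

The difficulty in Theorem A is that the transport maps are only Lipschitz. We smooth them by the heat semigroup at time $s$. The smoothed log-Jacobian is definable and has Lipschitz constant $O(s^{-1/2})$ (§4). At a tuple of finite entropy, the smoothing error is $o(s^{1/2})$ along a subsequence (§5). Together these estimates allow an exact passage to the limit.

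## 2. Preliminaries

We use Łoś's theorem and countable saturation of $\mathcal Q$ without comment. In particular, the types of tuples in $D_R\subset\mathcal Q^k$ form a compact metrizable space. Also, if $\mathrm{tp}(x')=\mathrm{tp}(x)$, then every $\mathrm{tp}(x',y')$ has the form $\mathrm{tp}(x,y)$. By the triangle inequality, subsegments of optimal pairs are optimal.

Besides (1), we use the following results, proved or recalled in [J25].

**(F1)** [J25, Proposition 4.6] Every model $X$ of $x$ satisfies $\lim_{\mathcal U}h_n(X)\le\chi(x)$, and some model gives equality. The inequality remains true if boundedness is replaced by a tail bound $P(\|X_j\|_\infty\ge R+\delta)\le e^{-cn\delta^2}$.

**(F2)** [J25, Proposition 1.3] On $D_R$, the function $\chi$ is upper semicontinuous for convergence of types, and hence for $\|\cdot\|$. In particular, it is bounded above there.

**(F3)** [J24, Corollary 5.6; J25, §3.3] If $F:M_n^m\to M_n^m$ is $L$-Lipschitz and equivariant under unitary conjugation, then $\|F(X)\|_\infty\le\|F(0)\|+9L\sqrt m\,\|X\|_\infty$.

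**(F4)** [J24, Theorem 1.1; J25, §3.3] For an optimal pair there are convex definable predicates $\varphi,\psi$ with $\varphi(x)+\psi(y)\ge\langle x,y\rangle$, with equality at $(x_0,x_1)$. On tracial factors, the envelope
$$\hat\varphi(x)=\inf_y\big[\varphi(y)+\tfrac12\|x-y\|^2\big]$$
is convex, and its gradient is a 1-Lipschitz definable function. The unique minimizer is $y=x-\nabla\hat\varphi(x)$.

A definable sequence $\phi$ induces a function on $\mathcal Q^k$ by ultralimits. For every model $X$ of $x$ we have $\lim_{\mathcal U}\mathbb E\phi_n(X)=\phi(x)$. Definable sequences are closed under continuous functions, suprema and infima over balls, and limits in the seminorms $\limsup_n\sup_{D_R}|\cdot|$.

Call a sequence $F$ of maps $M_n^k\to M_n^l$ *definable* if $\langle F(X),Y\rangle$ is definable and each $D_R$ is mapped into some $D_{R'}$ independent of $n$. This includes the definable functions in (F4).

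Definability is preserved by composition. Indeed, on bounded sets and for large $R''$,
$$\|F(X)-Y\|^2=\sup_{W\in D_{R''}}\big[2\langle F(X)-Y,W\rangle-\|W\|^2\big].$$
Formulas are bounded and uniformly continuous on balls, uniformly in $n$. So for a formula $\phi$, the function $\phi(F(X))$ is the uniform limit on $D_R$ of $\inf_{Y\in D_{R'}}[\phi(Y)+L\|F(X)-Y\|]$ as $L\to\infty$.

**Lemma 1.** *Let $T$ be a sequence of $C^1$ diffeomorphisms of $M_n^m$. Suppose $T$, $T^{-1}$ and $J=n^{-2}\log|\det DT|$ are definable. Then $\chi(T(x))=\chi(x)+J(x)$.*

*Proof.* Take a model $X$ of $x$ with equality in (F1). Then $T(X)$ is a model of $T(x)$, and $h_n(T(X))=h_n(X)+\mathbb EJ(X)$. This gives "$\ge$". Apply the same argument to $T^{-1}$. ∎

## 3. Proof of Theorem D

The first step adapts the random-translates argument in Lautemann's proof that BPP lies in the polynomial hierarchy [L].

**Lemma 2.** *Let $G=U(n)^l$. Let $\psi(X,U)$ be a formula that is $L$-Lipschitz in $U\in D_1$ for all $n$ and $X$. Then the Haar average $\bar\psi(X)=\int_G\psi(X,U)\,dU$ is definable.*

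*Proof.* Put
$$\psi_k(X)=\inf_{g_1,\dots,g_k\in G}\ \sup_{u\in G}\ \frac1k\sum_{i=1}^k\psi(X,g_iu).$$
By polar decomposition, a contraction $w$ is within $\|1-w^*w\|$ of a unitary. A supremum or infimum of a Lipschitz formula over unitaries can therefore be written over $D_1$ with a penalty term. So $\psi_k$ is given by a formula independent of $n$.

Averaging over $u$ gives $\psi_k\ge\bar\psi$.

For the reverse estimate, fix $X$ and choose the $g_i$ independently from Haar measure. For fixed $u$, the average over $i$ has mean $\bar\psi(X)$ and is $L/\sqrt k$-Lipschitz on $G^k$. By concentration on products of unitary groups [MM, Corollary 17], it exceeds $\bar\psi(X)+L\varepsilon$ with probability at most $e^{-ckn^2\varepsilon^2}$, where $c>0$ is universal.

By volume comparison, $G$ has an $\varepsilon$-net with at most $(1+2\sqrt l/\varepsilon)^{2ln^2}$ points. Choose $k$ with $ck\varepsilon^2>2l\log(1+2\sqrt l/\varepsilon)$. A union bound gives $g_1,\dots,g_k$ that work for every $u$ in the net. Hence $\psi_k(X)\le\bar\psi(X)+2L\varepsilon$, with $k$ independent of $n$ and $X$. ∎

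*Proof of Theorem D.* We use two standard facts. First, $P(Z\in D_3)\to1$. Second, the empirical singular value distribution $\sigma_{Z_j}$ of each entry satisfies $\mathbb EW_2(\sigma_{Z_j},\sigma)\to0$, where $\sigma$ is the quarter-circle law on $[0,2\sqrt2]$.

On $D_R\times D_3$, approximate $\phi$ by a formula $\phi'$, and then by
$$\inf_{Y'\in D_3}\big[\phi'(X,Y')+L\|Y-Y'\|\big]$$
with $L$ large. By the growth assumption and boundedness of $\mathbb E\|Z\|^4$, the event $Z\notin D_3$ contributes $o(1)$ to the expectations, uniformly in $X\in D_R$. We may thus assume that $\phi$ is a formula that is globally $L$-Lipschitz in $Y$.

Let $\bar\phi(X,Y)$ be the average of $\phi(X,(U_jY_jU_j')_j)$ over independent Haar unitaries $U_j,U_j'$. It is definable by Lemma 2, applied with $Y$ in a ball. Invariance of $Z$ gives $\mathbb E\bar\phi(X,Z)=\mathbb E\phi(X,Z)$.

The function $\omega(Y)=\sum_jW_2(\sigma_{Y_j},\sigma)$ is definable by Stone–Weierstrass. The singular value decomposition gives
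$$|\bar\phi(X,Y)-\bar\phi(X,Y')|\le L\omega(Y)+L\omega(Y').$$
Take $Y'=Z$ and average. Since $\mathbb E\omega(Z)\to0$ and $\min_{D_3}\omega\to0$, we obtain
$$\mathbb E\phi(X,Z)=\inf_{Y\in D_3}\big[\bar\phi(X,Y)+L\omega(Y)\big]+o(1),$$
uniformly in $X\in D_R$. This proves definability.

For the last assertion it again suffices to test formulas $\phi$ that are $L$-Lipschitz in $Y$. Given $X$, the variance of $\phi(X,Z)$ is at most $L^2/n^2$ by the Gaussian Poincaré inequality. The conditional mean is a definable function of $X$, so it converges in probability to its value at $x$. ∎

## 4. The smoothed Jacobian

In §§4–5, $V$ is a definable, unitarily equivariant sequence of maps $M_n^m\to M_n^m$, each of which is a 1-Lipschitz gradient. For $s>0$ set
$$V_s(X)=\mathbb EV(X+\sqrt sZ),\qquad A_s(X)=DV_s(X).$$
Then $V_s$ is smooth, equivariant and 1-Lipschitz, and $A_s(X)$ is a symmetric contraction. Since $\mathbb E\|Z\|^2=d$, we have $\|V_s-V\|\le\sqrt{ds}$. By (F3) and Theorem D, $V_s$ is definable.

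For an operator $A$ on the $dn^2$-dimensional real space $M_n^m$, write
$$|A|^2=n^{-2}\operatorname{Tr}(A^*A)=\mathbb E\|AZ\|^2.$$

**Lemma 3.** *We have $|A_s(X)-A_s(X')|\le s^{-1/2}\|X-X'\|$. For every $k\ge1$, the function $n^{-2}\operatorname{Tr}A_s(X)^k$ is definable.*

*Proof.* By Gaussian integration by parts, $\sqrt sA_s(X)Z$ is the orthogonal projection in $L^2$ of $V(X+\sqrt sZ)$ onto the linear functions of $Z$. Projections are contractions, so the first claim follows.

For the second, consider the definable map
$$\Delta(X,Y)=\frac{V_s(X+\varepsilon Y)-V_s(X-\varepsilon Y)}{2\varepsilon}.$$
It is odd and 1-Lipschitz in $Y$. Fix $X$, write $A=A_s(X)$, and let $B$ be any linear contraction. The map $G(z)=\Delta(X,Bz)-ABz$ is odd, and $|DG(z)|\le\varepsilon s^{-1/2}\|z\|$ by the first claim. The Gaussian Poincaré inequality gives
$$\mathbb E\|G(Z)\|^2\le\mathbb E|DG(Z)|^2\le\varepsilon^2d/s.\tag{6}$$

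Define $Y_0=Z$ and $Y_{i+1}=\Delta(X,Y_i)$. Using (6) with $B=A^i$, induction gives $\|Y_k-A^kZ\|_{L^2}\le k\varepsilon\sqrt{d/s}$. Hence
$$\big|\mathbb E\langle Z,Y_k\rangle-n^{-2}\operatorname{Tr}A^k\big|\le k\varepsilon d/\sqrt s.$$
Now $\langle Z,Y_k\rangle$ is a definable function of $(X,Z)$, bounded in absolute value by $\|Z\|^2$. Its expectation is definable by Theorem D. Let $\varepsilon\to0$. ∎

By Lemma 3, for every model $X$ of $x$, the expected empirical spectral measure of $A_s(X)$ converges along $\mathcal U$ to the same probability measure $\rho_{s,x}$ on $[-1,1]$.

For $|\theta|<1$ let $T_{\theta,s}=I+\theta V_s$. This is a diffeomorphism whose inverse is equivariant and $(1-|\theta|)^{-1}$-Lipschitz. By (F3), both maps are bounded on operator-norm balls, uniformly in $n$ and $s\le1$. The inverse is definable, because the iterates $S_0(Y)=Y$, $S_{i+1}(Y)=Y-\theta V_s(S_i(Y))$ converge to it uniformly on balls and in $n$.

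The log-Jacobian $J_{\theta,s}=n^{-2}\operatorname{Tr}\log(1+\theta A_s)$ is definable by Lemma 3 and its power series. So Lemma 1 gives, for all $x\in\mathcal Q^m$,
$$\chi(T_{\theta,s}(x))=\chi(x)+J_{\theta,s}(x),\qquad J_{\theta,s}(x)=d\int\log(1+\theta\lambda)\,d\rho_{s,x}(\lambda).\tag{7}$$
Lemma 3 and the Cauchy–Schwarz inequality for $\operatorname{Tr}$ also give
$$|J_{\theta,s}(x)-J_{\theta,s}(x')|\le\frac{\sqrt d}{1-|\theta|}\cdot\frac{\|x-x'\|}{\sqrt s}.\tag{8}$$

## 5. The smoothing error at tuples of finite entropy

Put $g_s=\|V_s-V\|$. This function is definable and 2-Lipschitz. It satisfies $g_s\le\sqrt{ds}$ and $|g_s-g_{s'}|\le\sqrt d\,|\sqrt s-\sqrt{s'}|$.

**Proposition 4.** *If $\chi(x)>-\infty$, then $\liminf_{s\to0}g_s(x)/\sqrt s=0$.*

*Proof.* **Step 1: a square-function estimate.** For every $n$, every $X\in M_n^m$ and every $r>0$, we claim
$$\int_0^1\mathbb E\,g_{ar}(X+\sqrt rZ)^2\,\frac{da}{a^2}\le6dr.\tag{9}$$
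This is a Littlewood–Paley estimate in the spirit of Dorronsoro [Do].

Expand $G(z)=V(X+\sqrt rz)$ in Gaussian chaos as $\sum_kG_k$. Then
$$\sum_kk\|G_k\|_{L^2}^2=\mathbb E|DG(Z)|^2\le dr.$$
Mehler's formula says
$$\sum_k(1-a)^{k/2}G_k(z)=V_{ar}\big(X+\sqrt{(1-a)r}\,z\big).$$
The right side is within $a\sqrt r\|z\|$ of $V_{ar}(X+\sqrt rz)$. Therefore
$$\mathbb E\,g_{ar}(X+\sqrt rZ)^2\le2\sum_k\min(1,ka)^2\|G_k\|_{L^2}^2+2a^2dr.$$
Since $\int_0^1\min(1,ka)^2a^{-2}\,da\le2k$, this proves (9).

**Step 2: a model of maximal entropy moves slowly under the heat flow.** Let $X$ be a model of $x$ with $\lim_{\mathcal U}h_n(X)=\chi(x)$. Put $w(r)=\lim_{\mathcal U}W_2(X,X+\sqrt rZ)$. We claim that $w(r)^2=o(r)$ as $r\to0$.

Let $(x,z)$ realize the limiting type of $(X,Z)$ from Theorem D. By (F1) and (F2),
$$0\le\eta(r):=\lim_{\mathcal U}\big[h_n(X+\sqrt rZ)-h_n(X)\big]\le\chi(x+\sqrt rz)-\chi(x),$$
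and $\eta(r)\to0$ as $r\to0$.

Put $Y=X+\sqrt rZ$, and let $\gamma_Y$ be the Gaussian measure with mean $Y$ and covariance $rn^{-2}I$. Since $\mathbb E\|X-Y\|^2=dr$, the expected relative entropy of the conditional law of $X$ given $Y$ with respect to $\gamma_Y$ equals
$$h(\sqrt rZ)-h(X\mid Y)=h(Y)-h(X).$$
Talagrand's inequality [T] states that $W_2(\nu,\gamma_Y)^2\le2rn^{-2}\,\mathrm{KL}(\nu\,\|\,\gamma_Y)$. Apply it to the conditional laws and average over $Y$. The average of $\gamma_Y$ is the law of $X+\sqrt{2r}Z$, so $w(2r)^2\le2r\eta(r)$. This proves the claim.

**Step 3.** Suppose that $g_s(x)^2\ge cs$ for some $c>0$ and all small $s$. Fix $\kappa\in(0,1)$. Average (9) over the model $X$, and use an optimal coupling of the laws of $X$ and $X+\sqrt rZ$. Since $g_s$ is 2-Lipschitz,
$$\int_\kappa^1\mathbb E\,g_{ar}(X)^2\,\frac{da}{a^2}\le12dr+\frac8\kappa\,W_2(X,X+\sqrt rZ)^2.$$
Equicontinuity in $a$ lets us take the ultralimit under the integral. For small $r$ we get
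$$cr\log(1/\kappa)\le12dr+8w(r)^2/\kappa.$$
Divide by $r$ and let $r\to0$. Then $c\log(1/\kappa)\le12d$ for every $\kappa\in(0,1)$, which is impossible. ∎

## 6. Proofs of Theorems A, B and C

### The formula

If $f(t)>-\infty$, then (1) applied to $(x_t,x_{1-t})$ shows that $f(\frac12)$ is finite. Also, (1) and (F2) show that $f:[0,1]\to[-\infty,\infty)$ is continuous at both endpoints.

Put $x=x_{1/2}$. With $\hat\varphi$ from (F4), we use Minty's parametrization
$$V(X)=\nabla\hat\varphi(2X)-X.$$
This is a definable equivariant gradient. It is 1-Lipschitz because $0\le\nabla^2\hat\varphi\le I$ almost everywhere on $M_n^m$. Since $x_1$ is a subgradient of $\varphi$ at $x_0$, the minimizer defining $\hat\varphi(x_0+x_1)$ is $x_0$. Hence $\nabla\hat\varphi(2x)=x_1$, and
$$V(x)=\tfrac12(x_1-x_0),\qquad x_t=x+(2t-1)V(x).$$

By Proposition 4 and compactness, choose $s_i\to0$ such that $g_{s_i}(x)=o(\sqrt{s_i})$ and $\rho_{s_i,x}$ converges weakly to some $\rho$. Fix $0<t<1$ and $\theta=2t-1$. Write $T_i=T_{\theta,s_i}$ and $J_i=J_{\theta,s_i}$. Then
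$$J_i(x)\to J:=d\int\log(1+\theta\lambda)\,d\rho(\lambda).$$

The tuples $T_i(x)$ lie in a fixed operator-norm ball, and $\|T_i(x)-x_t\|\le g_{s_i}(x)\to0$. By (F2) and (7),
$$\chi(x_t)\ge\chi(x)+J.$$

For the reverse inequality put $x^i=T_i^{-1}(x_t)$. These tuples also lie in a fixed ball, and
$$\|x^i-x\|\le\frac{g_{s_i}(x)}{1-|\theta|}=o(\sqrt{s_i}).$$
By (8), $J_i(x^i)\to J$. So (7) and (F2) give
$$\chi(x_t)=\lim_i\big[\chi(x^i)+J_i(x^i)\big]\le\chi(x)+J.$$

This proves (2) on $(0,1)$. It extends to the endpoints by continuity of $f$ and monotone convergence on each of $[-1,0]$ and $[0,1]$.

The Taylor coefficients of $f$ at $\frac12$ determine the moments of $\rho$, so $\rho$ is unique. With $u_t(\lambda)=2\lambda/(1+(2t-1)\lambda)$ we have
$$f'(t)=d\int u_t\,d\rho,\qquad f''(t)=-d\int u_t^2\,d\rho.\tag{10}$$
Thus $f''+(f')^2/d\le0$, which is concavity of $e^{f/d}$.

### Density of the measures

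Let $\alpha$ be a compactly supported probability measure on $\mathbb R$ with bounded density. We first find $x$ with $\chi(x)>-\infty$ whose self-adjoint coordinates all have law $\alpha$.

For large $R$, let $\mathcal K$ be the compact set of types of such tuples in $D_R$, over all tracial factors. Any open set containing $\mathcal K$ contains all types whose coordinate laws are sufficiently close to $\alpha$. By Voiculescu's one-variable formula [V], its normalized log-volume is at least a constant $c_\alpha>-\infty$. If every type in $\mathcal K$ had entropy less than $c_\alpha$, a finite cover would contradict this. So some type in $\mathcal K$ has finite entropy, and such a type is realized in $\mathcal Q$.

Let $v:\mathbb R\to\mathbb R$ be smooth with $|v'|\le1$, and apply it to each self-adjoint coordinate. The pair $(x-v(x),x+v(x))$ is optimal, since each coordinate is monotonically coupled and so attains the one-variable lower bound [BV].

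The derivative of matrix functional calculus has the divided differences of $v$ as its eigenvalues. By Lemma 1 applied to $I+\theta v$, the measure $\rho$ for this pair is the law of $(v(a)-v(b))/(a-b)$ under $\alpha\otimes\alpha$.

Given $\lambda_1,\dots,\lambda_k\in[-1,1]$ and a large $K$, let $\alpha$ be the average of the uniform measures on $I_i=[K^i,2K^i]$, $1\le i\le k$. Choose $v'=\lambda_i$ on $[3K^{i-1},2K^i]$. On $I_i\times I_j$ the divided difference is $\lambda_{\max(i,j)}+O(1/K)$. Hence
$$\rho\to\sum_{i=1}^k\frac{2i-1}{k^2}\,\delta_{\lambda_i}\qquad(K\to\infty).$$
All weights are at most $2/k$ and the $\lambda_i$ are arbitrary, so these limits are dense. Theorem A is proved. ∎

### Proof of Theorem B

The argument is modeled on Voiculescu's free Poincaré inequality (see [Da]). For $Y\in M_n^m$ define
$$\mathrm{ad}_Y:(M_n)_{\rm sa}\to M_n^m,\qquad H\mapsto(i[H,Y_j])_j.$$
Diagonalizing each self-adjoint coordinate separately gives $\|\mathrm{ad}_Y\|_{\rm HS}^2=2n^2\|Y^\circ\|^2$. Also $\|\mathrm{ad}_Y\|_{\rm op}^2\le4m\|Y\|_\infty^2$.

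Differentiating the equivariance of $V_s$ gives
$$\big(A_s(X)-\tfrac c2\big)\,\mathrm{ad}_X=\mathrm{ad}_{V_s(X)-cX/2}.$$
Taking Hilbert–Schmidt norms yields
$$\|(2V_s(X)-cX)^\circ\|^2\le d\,\|X\|_\infty^2\,|2A_s(X)-c|^2.$$
Apply this to representatives of $x=x_{1/2}$ with operator norm at most $\|x\|_\infty$. Take the ultralimit, and let $s=s_i\to0$. We get
$$\frac{\|(x_1-x_0-cx)^\circ\|^2}{d\,\|x\|_\infty^2}\le d\int(2\lambda-c)^2\,d\rho=-f''(\tfrac12)-2cf'(\tfrac12)+dc^2.$$
This is (4) at $t=\frac12$. For general $t$, apply it to $(x_{t-\delta},x_{t+\delta})$ with $2\delta c$ in place of $c$, and divide by $4\delta^2$.

Taking $c=0$ and integrating gives (5).

Finally, suppose $(e^{f/d})''$ vanishes at some $t\in(0,1)$. Then (4) with $c=f'(t)/d$ gives $(x_1-x_0)^\circ=cx_t^\circ$. Thus
$$x_0^\circ=(1-ct)\,x_t^\circ,\qquad x_1^\circ=(1+c(1-t))\,x_t^\circ.$$
Both coefficients are nonnegative, because (10) gives $-1/(1-t)\le c\le1/t$. ∎

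### Proof of Theorem C

Take a model $X$ of $x=x_{1/2}$ with equality in (F1). Conjugating by an independent Haar unitary preserves types and does not decrease entropy, so we may assume $X$ is unitarily invariant.

For each $k$, choose $s(k)\le1/k$ among the $s_i$ such that
$$d\,\Big|\int\log(1+\theta\lambda)\,d(\rho_{s(k),x}-\rho)\Big|\le\frac1k\qquad\text{for all }|\theta|\le1-\tfrac1k.$$
By (2), classical change of variables and equicontinuity in $\theta$, for $\mathcal U$-many $n$ we have
$$\sup_{|\theta|\le1-1/k}\Big|h_n\big(X+\theta V_{s(k)}(X)\big)-f\big(\tfrac{1+\theta}2\big)\Big|\le\frac2k.\tag{11}$$
Let $k(n)$ be the largest $k\le n$ satisfying (11), or $1$ if there is none. Then $k(n)\to\infty$ along $\mathcal U$. Put
$$F_n=\big(1-\tfrac1{k(n)}\big)V_{s(k(n))},\qquad X_0=X-F_n(X),\qquad X_1=X+F_n(X).$$

By (F3) and $\|V_s-V\|\le\sqrt{ds}$, this is a model of $(x_0,x_1)$. The entropy limits follow from (11) and continuity of $f:[0,1]\to[-\infty,\infty)$.

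The map $(I+F_n)\circ(I-F_n)^{-1}$ sends $X_0$ to $X_1$. Its derivative has the form $(I+B)(I-B)^{-1}$ with $B$ symmetric and $\|B\|_{\rm op}<1$, so it is symmetric and positive definite. The map is therefore the gradient of a convex function, and the coupling is optimal. Hence $W_2(X_0,X_1)^2=\mathbb E\|X_0-X_1\|^2\to\|x_0-x_1\|^2$. ∎

## 7. Proof of Theorem E

The function $C$ is convex and Lipschitz, and it depends only on the type of its argument. In this section, subscripts $j,k$ index the $d$ self-adjoint coordinates.

**Step 1: existence on balls, and uniqueness.** The number $\mathcal J^*=\sup_{D_R}\mathcal J$ is finite. If $x,x'\in D_R$ have finite entropy and are optimally coupled, then (5) at $t=\frac12$ and convexity of $C$ give
$$\|(x-x')^\circ\|^2\le8mR^2\big(2\mathcal J^*-\mathcal J(x)-\mathcal J(x')\big).\tag{12}$$
Choose a maximizing sequence whose values and traces converge geometrically fast. Without changing types, arrange that each term is optimally coupled to its predecessor. By (12) the sequence is Cauchy, and by (F2) its limit is a maximizer. Inequality (12) also proves both uniqueness assertions.

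If some $\tau(y_j)\ne0$, scalar translations make $\mathcal J$ unbounded above. If $\sum_j\xi_jy_j=0$ with $0\ne\xi\in\mathbb R^d$, stretching the coordinates in the direction $\xi$ preserves $C$ and increases $\chi$ without bound. So the condition on $y$ is necessary.

Assume now that the condition holds. Then $\mathcal J$ is invariant under scalar translations. Let $x+\bar x$ maximize $\mathcal J$ on $D_R$, where $x=x^\circ$ and $\bar x$ is scalar. It suffices to bound $\|x\|_\infty$ independently of $R$, because the maximum on one fixed ball then dominates the maximum on every ball.

The Gram matrix of the $y_j$ is invertible. So there is $c>0$, depending only on $\mathrm{tp}(y)$, with the following property. For each $k$, some real linear combination $e_k$ of the $y_j$ satisfies
$$\|e_k\|_\infty\le1,\qquad\tau(e_k)=0,\qquad\tau(e_ky_j)=c\,\delta_{jk}.$$

**Step 2: first variation.** Fix $k$ and an integer $l\ge0$. Put
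$$\beta_i=\tau(|x_k|^i),\qquad \Sigma_l=\sum_{i=0}^{2l}\beta_i\beta_{2l-i}.$$
We claim that $y$ can be replaced by a tuple of the same type, depending on $k$ and $l$, such that
$$\langle x,y\rangle=C(x),\qquad\tau(x_k^{2l}S)\le d\,\Sigma_l,\qquad\text{where } S=\tfrac12\sum_j(x_jy_j+y_jx_j).\tag{13}$$

For small $\varepsilon>0$ let $b=1-\varepsilon x_k^{2l}$ and $\Phi_\varepsilon(x)=bxb$. The tuple
$$bxb+\bar x=b(x+\bar x)b+(1-b^2)\bar x$$
is the image of $x+\bar x$ under a unital completely positive map, so it lies in $D_R$. Hence $\mathcal J(\Phi_\varepsilon(x))\le\mathcal J(x)$.

As a polynomial map, $\Phi_\varepsilon=I-\varepsilon P+O(\varepsilon^2)$, where $P_j=x_k^{2l}x_j+x_jx_k^{2l}$. On any fixed matrix ball, the same expansion holds for the derivative in operator norm, uniformly in $n$. So $\Phi_\varepsilon$ is injective there for small $\varepsilon$, and its normalized log-Jacobian is $-\varepsilon n^{-2}\operatorname{Tr}DP+O(\varepsilon^2)$.

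The map $H\mapsto AHB$ on $M_n$ has complex trace $n^2\,\mathrm{tr}_n(A)\,\mathrm{tr}_n(B)$. Therefore $n^{-2}\operatorname{Tr}DP$ converges on models of $x$ to
$$2(d-1)\tau(x_k^{2l})+2\sum_{i=0}^{2l}\tau(x_k^i)\tau(x_k^{2l-i})\le2d\,\Sigma_l.$$
By (F1), $\chi(\Phi_\varepsilon(x))\ge\chi(x)-2d\varepsilon\Sigma_l-O(\varepsilon^2)$. If $y^\varepsilon$ attains $C(\Phi_\varepsilon(x))$, it follows that
$$\langle x,y^\varepsilon\rangle-\varepsilon\langle P(x),y^\varepsilon\rangle\ge C(x)-2d\varepsilon\Sigma_l-O(\varepsilon^2).$$
Since $\langle x,y^\varepsilon\rangle\le C(x)$, we get $\langle x,y^\varepsilon\rangle\to C(x)$ and $\langle P(x),y^\varepsilon\rangle\le2d\Sigma_l+O(\varepsilon)$. Let $(x,y)$ realize a limit point of $\mathrm{tp}(x,y^\varepsilon)$. As $\langle P(x),y\rangle=2\tau(x_k^{2l}S)$, this proves (13).

The case $l=0$ gives $C(x)\le d$.

**Step 3: a first-moment bound.** The weak-$*$ compact convex set
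$$\{q\in\mathcal Q:\ 0\le q\le1,\ \tau(q)=\tfrac12,\ \tau(qy_j)=\tfrac c2\delta_{jk}\text{ for all }j\}$$
contains $(1+e_k)/2$. Any extreme point $q$ is a projection. Otherwise $q$ is bounded away from $0$ and $1$ on a nonzero spectral corner, and that infinite-dimensional corner contains a perturbation preserving the finitely many constraints.

Let $\mu$ be a median of $x_k$. Choose a projection $p$ of trace $\frac12$ with $\tau((2p-1)x_k)=\tau|x_k-\mu|$. Since $\tau(x_k)=0$, this number is at least $\frac12\tau|x_k|$.

Conjugate $y$ so that $q=p$. The closed convex hull of the conjugates of $y$ by unitaries commuting with $p$ contains the conditional expectation of $y$ onto $\mathbb Cp+\mathbb C(1-p)$. That expectation is $(c\,\delta_{jk}(2p-1))_j$. Therefore $C(x)\ge\frac c2\tau|x_k|$, and
$$\tau|x_k|\le2d/c\qquad\text{for all }k.\tag{14}$$

**Step 4: a moment recursion.** Take $y$ as in (13). It maximizes $\langle x,\cdot\rangle$ on its unitary orbit, so the second derivative test gives
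$$\sum_j\operatorname{Re}\tau\big([H,x_j]^*[H,y_j]\big)\ge0$$
for self-adjoint $H$. The inequality extends to all $H\in\mathcal Q$, because the cross terms between the real and imaginary parts of $H$ vanish.

For $a,b\ge0$ take $H=a^{1/2}ub^{1/2}$, where $u\in\mathcal Q$ is a Haar unitary free from $a,b,x,y$. Such a $u$ exists by asymptotic freeness. Expanding with $\tau(u^*AuB)=\tau(A)\tau(B)$ gives
$$\sum_j\big[\tau(ax_j)\tau(by_j)+\tau(ay_j)\tau(bx_j)\big]\le\tau(aS)\tau(b)+\tau(a)\tau(bS).$$
Take $b=1\pm e_k$ and use (14). This yields
$$c\,|\tau(ax_k)|\le\tau(aS)+K_0\tau(a),\qquad K_0=8d^2\|y\|_\infty/c.$$
Add the cases $a=x_k^{2l}1_{[0,\infty)}(x_k)$ and $a=x_k^{2l}1_{(-\infty,0)}(x_k)$. By (13) and $\beta_{2l}\le\Sigma_l$,
$$\beta_{2l+1}\le K\sum_{i=0}^{2l}\beta_i\beta_{2l-i}\quad\text{for all }l\ge0,\qquad K=(d+K_0)/c.\tag{15}$$

**Step 5: the norm bound.** For $z\ge0$ let $G(z)=\sum_{i=0}^{2L+1}\beta_iz^i$. By (15), the odd part of $G$ is at most $KzG(z)^2$. For $l\ge1$,
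$$2\beta_{2l}z^{2l}\le\beta_{2l-1}z^{2l-1}+\beta_{2l+1}z^{2l+1},$$
so the even part is at most $1$ plus the odd part. Thus $G\le1+2KzG^2$.

In particular, $G(z)=2$ forces $z\ge1/(8K)$. Since $G(0)=1$ and $G$ is continuous, $G(1/(8K))\le2$ for every $L$. Hence $\beta_i\le2(8K)^i$ for all $i$, and $\|x_k\|_\infty\le8K$. This bound does not depend on $R$. ∎
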